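\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\vare}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}
\title{The global bifurcation diagram of a model for earthquake faulting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the long-time behaviour of every solution of the spring-block model with Ruina friction and small inertia $\vare$. For each stiffness $\xi$, a single smallness condition on $\vare$ covers all values of the weakening parameter $\alpha>0$. Steady sliding is globally asymptotically stable up to and including the Hopf value $\alpha=\xi/(1+\vare\xi)$. Beyond this value there is exactly one periodic orbit, and it attracts every solution outside a curve. The Hopf cycles and the relaxation oscillations therefore form one unbounded branch without secondary bifurcations. We also find the amplitude along the branch to leading order. For $\xi<2$ it grows gradually through the scales $\alpha-\xi=\vare^\gamma$, whereas for $\xi>2$ it explodes at $\alpha-\xi\sim6\xi^3\vare/((\xi-1)(\xi-2))$. The proof combines an exact balance law for the Hamiltonian of the reduced problem with contraction estimates that are uniform in $\alpha$.
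\end{abstract}

\section{Introduction}
A seismic fault stores elastic energy for a long time, releases it in a short rupture, and starts again. The simplest mechanical picture of this cycle is a block pulled through a spring over a surface that obeys the rate and state friction law of Ruina (1983). In dimensionless variables the motion is governed by
\begin{equation}\label{sys}
\dot x=-\e^z\bigl(x+(1+\alpha)z\bigr),\qquad \dot y=\e^z-1,\qquad
\vare\dot z=-\e^{-z}\Bigl(y+\frac{x+z}{\xi}\Bigr),
\end{equation}
where $\vare$, $\xi$ and $\alpha$ are positive and $\vare$ is small.

The origin represents steady sliding. It loses linear stability at
\begin{equation}\label{hopf}
\alpha_H=\frac{\xi}{1+\vare\xi}
\end{equation}
(Rice and Ruina 1983). For $\vare=0$ this threshold is only local: large perturbations make the velocity blow up at every stiffness (Gu et al 1984; see also Ciardo and Viesca 2024).

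Bossolini, Br\o ns and Kristiansen (2017) treated \eqref{sys} as a singular perturbation problem. They showed that the reduced problem is Hamiltonian at $\alpha=\xi$ and obtained periodic orbits for $\alpha-\xi=O(\vare)$ by a Melnikov argument. Away from the Hopf point, they checked the stability of these orbits numerically on part of the energy range. For fixed $\alpha>\xi$ they conjectured that an attracting limit cycle converges, as $\vare\to0$, to a singular cycle $\Gamma_0$ on the Poincar\'e sphere. They also conjectured a bifurcation diagram that joins the two families. Kristiansen (2020) proved the first conjecture by a sequence of blow-ups. His theorem, which is the closest earlier result, is local in phase space, and its smallness condition on $\vare$ depends on $\alpha$. It does not cover the transition $\vare\ll\alpha-\xi\ll1$. Nor does it cover $\alpha\to\infty$, the direction in which Erickson et al (2008) reported period doubling and chaos.

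Our purpose is to obtain the whole diagram. We prove that there is $\vare_0(\xi)>0$ such that, for $\vare<\vare_0$ and \emph{every} $\alpha>0$, the origin is globally asymptotically stable if $\alpha\le\alpha_H$, and a unique limit cycle attracts all solutions outside a curve if $\alpha>\alpha_H$. We then compute the amplitude of this cycle in the transition, where the stiffness $\xi=2$ turns out to be critical. Along the way we prove that the Melnikov ratio is monotone on the whole energy range, and that a periodic orbit exists under the explicit conditions $\alpha>\xi$ and $\vare\xi^3\le\alpha+\frac12$.

We use differential inequalities in place of blow-ups. The division of the cycle into phases, and the use of energy during the rupture, follow the formal analyses of Rice and Tse (1986) and Putelat et al (2008). Orbital stability is measured with the second compound equation, as in Muldowney (1990).

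Sections \ref{s:model} and \ref{s:loops} set up the model and cut its solutions into loops. Sections \ref{s:red} and \ref{s:pert} treat the loops of bounded size. The main results, Theorems \ref{main} and \ref{amp}, are stated in section \ref{s:main}. Sections \ref{s:large} and \ref{s:contr} contain the estimates for large loops, and section \ref{s:proof} completes the proofs.

\section{Model}\label{s:model}
In \eqref{sys}, $x$ is the state of the contact, $y$ is the position of the block relative to the load point, and $v=\e^z$ is its velocity. The parameters $\vare$, $\xi$ and $\alpha$ measure mass, stiffness and velocity weakening. We fix $\xi$ and write
\[
m=\vare\xi,\qquad \delta=\alpha-\xi,\qquad \beta=1+\alpha,\qquad L=\ln(1/m),\qquad \Lambda=L+\ln\beta .
\]
We use the following functions of $z$:
\[
g=1-\e^{-z},\qquad G=z-g,\qquad \varphi=\alpha z-\xi g,\qquad \theta=\alpha-\xi/v=\delta+\xi g,\qquad a=mv^2 .
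\]
The function $\varphi$ is convex, with derivative $\theta$. We also put
\[
\begin{gathered}
u=-(x+\xi y+z)=m\dot v,\qquad W=\varphi-\xi y,\qquad \sigma=x+\beta z=W+\xi g-u,\\
K=u+a/2,\qquad \rho=\e^{-\xi y}.
\end{gathered}
\]
The \emph{slip} $s$ is defined by $\mathrm ds=v\dd t$, and a prime denotes $\mathrm d/\mathrm ds$. Then
\begin{equation}\label{slip}
\begin{gathered}
x'=-\sigma,\qquad y'=g,\qquad z'=u/a,\qquad a'=2u,\qquad \sigma'=-\sigma+\beta z',\\
u'=W-(1+1/a)u,\qquad W'=\theta z'-\xi g,\qquad (z+K)'=W .
\end{gathered}
\end{equation}
Differentiation gives two energy identities:
\begin{gather}
\frac{\mathrm d}{\mathrm dt}\bigl(m\xi(v-1)^2+\xi^2y^2\bigr)=-2\xi(v-1)(x+z),\label{E1}\\
\cL'=g\varphi+\frac{uz'}{v},\qquad \cL:=\frac{\xi y^2}{2}+gu+G+\frac{m(v-1)^2}{2}.\label{E2}
\end{gather}
The origin is the only equilibrium. Its characteristic polynomial is $m\lambda^3+(1+m)\lambda^2-\delta\lambda+\xi$. By the Routh--Hurwitz criterion it is a sink for $\alpha<\alpha_H$, and a hyperbolic saddle with a one-dimensional stable manifold for $\alpha>\alpha_H$.

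\begin{lemma}\label{transit}
Consider an interval of slip length $\Delta s$ on which $a\le\bar a$.
\begin{itemize}
\item[(a)] If $u=0$ initially and $W\ge-M$ with $M\ge0$, then $u\ge-M\min\{1,\bar a\}$.
\item[(b)] If $\pm u\ge0$ initially and $\pm W\ge w>0$, then $\pm u>0$ afterwards, and
\[
\Delta s\le\min\{1,\bar a\}+(|\Delta z|+|\Delta a|)/w .
\]
\end{itemize}
\end{lemma}
\begin{proof}
Let $f'=1-(1+1/a)f$ with $f=0$ initially, so that $0\le f\le\min\{1,\bar a\}$. In (a) we have $u\ge-Mf$. In (b) we have $\pm u\ge wf$, and $\Delta s=f+\int(1+1/a)f\dd s$.
\end{proof}

\section{Slip and stick phases}\label{s:loops}
In this section we assume only that
\begin{equation}\label{damp}
2m\xi^2\le1+2\alpha,\qquad\text{that is,}\qquad \vare\xi^3\le\alpha+\tfrac12 .
\end{equation}
Let $\Sigma=\{z=0,\ 0<u\le2mx\}$. On $\Sigma$ we have $0<W=-\xi y=x+u\le(1+2m)x$.

A \emph{loop} is a solution segment from $\Sigma$ to $\Sigma$, with times $t_0<t_1<t_2<t_3$, of the following form. On the \emph{slip phase} $[t_0,t_1]$ we have $z\ge0$. On the \emph{stick phase} $[t_1,t_3]$, $z$ decreases from $0$ until $t_2$ and then increases back to $0$, and
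\begin{equation}\label{cone}
0\le u\le2a(W-u)\qquad\text{on }[t_2,t_3].
\end{equation}
For a loop we write $Z=\max z$, $Y=\max y=y(t_1)$ and $W_i=W(t_i)$.

\begin{lemma}\label{loops}
All solutions exist for $t\ge0$. A solution that does not converge to the origin is, after a finite time, an infinite succession of loops.
\end{lemma}
\begin{proof}
Let $Z(t)$ be the maximum of $\max\{z,0\}$ on $[0,t]$. Then $x\ge\min\{x(0),-\beta Z(t)\}$, $y\ge y(0)-t$, and
\begin{equation}\label{xup}
\frac{\mathrm d}{\mathrm dt}\e^{x/\beta}=-\frac{\sigma}{\beta}\e^{\sigma/\beta}\le\frac1{\e}.
\end{equation}
Thus $m\dot v\le C(1+t+Z(t))$ while $v\ge1$, which bounds $z$ from above on finite intervals. Hence $x$ and $y$ are bounded on finite intervals. So is $z$, because $\dot z>0$ when $z<-x-\xi y$.

Suppose that $z\ge0$ for $t\ge t_0$. Fix $t$ and put $\bar x=\max\{-x(t_0),\beta Z(t)\}$. By \eqref{E1},
\begin{equation}\label{mech}
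m\xi(v-1)^2+(\xi y-\bar x)^2\quad\text{is non-increasing on }[t_0,t].
\end{equation}
So $\e^{Z(t)}\le C(1+Z(t))$ and the solution is bounded. Since $y$ is monotone, the $\omega$-limit set lies in $\{z=0\}$ and is therefore the origin.

Suppose next that $z$ is eventually non-positive and monotone. If its limit were negative, then $y\le-ct$ and \eqref{xup} would give $m\dot v=u\to\infty$, which is impossible. So $z\to0$ and $x\to0$. As $y$ is monotone, $u=m\dot v$ has a limit, which must be $0$. The solution again converges to the origin.

For every other solution $z$ has a negative local minimum, and each descent into $z<0$ ends at a zero of $u$. At such a point $W=u'\ge0$. The quantity $D=2a(W-u)-u$ satisfies
\[
u'=\frac{D-u}{2a},\qquad
D'=\Bigl(\frac{2u}a-1-\frac1{2a}\Bigr)D+\Bigl(1+2\theta+\frac1{2a}\Bigr)u+\Bigl(\frac{2u^2}a-2a\xi g\Bigr).
\]
The middle bracket is at least $1+2\alpha-2m\xi^2\ge0$, and the last is positive for $z<0$. Hence $u$ and $D$ become positive and remain so until $z=0$, where the solution is in $\Sigma$. We now repeat the argument, with $t_1=\inf\{t>t_0:z<0\}$. Loops cannot accumulate in finite time, since $z$ is analytic.
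\end{proof}

\begin{lemma}\label{bounds}
Every loop satisfies
\[
\begin{gathered}
\sqrt{m\xi}\,(\e^Z-1)\le W_0+\beta Z,\qquad \xi Y\le W_0+2\beta Z,\\
-\beta Z\le x\le\max\{W_0,\ \beta\ln(2+\e^\xi+Y+W_3/\xi)\}.
\end{gathered}
\]
There is $W_{\max}$ such that $W_3\le\max\{W_0/2,W_{\max}\}$, and all solutions are bounded for $t\ge0$. For small $m$ we may take $W_{\max}=C\beta\ln(\beta L)$, and $W_0\le W_{\max}$ implies $Z\le C\Lambda$, where $C$ depends only on $\xi$.
\end{lemma}
\begin{proof}
Since $0<x(t_0)\le W_0$, we have $x\ge-\beta Z$ throughout and $x\le W_0$ in the slip phase. The first two bounds follow from \eqref{mech} with $\bar x=\beta Z$.

At the maximum of $z$ we have $u=0$ and $W\le0$, so $x\le\sigma\le\xi$. Hence $x(t_1)\le\xi$. If $\e^{x/\beta}\ge2$ and $\dot x>0$, then $v\le\frac12$, and the derivative \eqref{xup} is at most $-\dot y$. Therefore $\e^{x/\beta}\le2+\e^\xi+Y-y$ in the stick phase.

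Put $w_i=W_i/\beta$ and let $m$ be small. The first bound gives $Z\le C\Lambda+C\ln(1+w_0)$. From $W_3\le(1+2m)x(t_3)$ we get $w_3\le2\ln(C\beta(\Lambda+w_0+w_3))$, so $w_3\le C\ln(\beta L)+C\ln(1+w_0)$. This gives $W_{\max}$. For general $m$ the same argument applies, with constants that depend on the parameters. Finally, $\min z=-x(t_2)-\xi y(t_2)$ is bounded as well.
\end{proof}

Let $t_*$ be the first zero of $u$ after $t_0$. We call a loop \emph{unimodal} if $\varphi(z(t_*))>0$. This always holds when $\alpha\ge\xi$.

\begin{lemma}\label{uni}
On $[t_0,t_*]$ we have $-\xi\le W\le W_0+\alpha z$, $\xi y\le\alpha z$ and $0\le u\le2a(W_0+\alpha z)$. For a unimodal loop, $z(t_*)=Z$, $\xi y(t_*)\ge\varphi(Z)$, and
\begin{equation}\label{fall}
u<0,\qquad W\le\varphi(z)-\varphi(Z)-\xi(y-y(t_*))<0\qquad\text{on }(t_*,t_1].
\end{equation}
\end{lemma}
\begin{proof}
On $[t_0,t_*]$ we have $\sigma'\ge-\sigma$, so $\sigma>0$. This gives $W\ge-\xi$ and $\xi y=\alpha z-\sigma-u\le\alpha z$. The upper bound for $W$ holds because $y$ increases. The increasing function $2a(W_0+\alpha z)$ is an upper barrier for $u$.

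At $t_*$ we have $W=u'\le0$ and $W'=-\xi g<0$, so $u$ becomes negative. By convexity, $\varphi(z)\le\varphi(z(t_*))$ for $0\le z\le z(t_*)$. Hence $W$ and $u$ stay negative until $z=0$.
\end{proof}

\begin{proposition}\label{exist}
Let $\alpha>\xi$ and $\vare\xi^3\le\alpha+\frac12$. Then \eqref{sys} has a periodic orbit. Moreover, along a solution that does not converge to the origin, all but finitely many loops have $W_0\ge W_{\min}:=\alpha\ln(\alpha/\xi)-\delta>0$.
\end{proposition}
\begin{proof}
The minimum of $\varphi$ is $-W_{\min}$, attained at $v=\xi/\alpha$. For $v\ge\xi/\alpha$ we have $g\varphi\ge0$, so $\cL$ is non-decreasing. On $\Sigma$, $\cL=W^2/(2\xi)$. Thus $W_3\ge W_0$ if $v\ge\xi/\alpha$ on the whole loop. Otherwise \eqref{cone} gives $\xi y\le-W_{\min}$ when $v$ rises through $\xi/\alpha$, and so $W_3\ge W_{\min}$. If this second case never occurs, LaSalle's principle puts the $\omega$-limit set in $\{u=0\}$, whose only bounded invariant subset is the origin. This proves the second statement.

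Consider the compact convex set
\[
\{z=0,\ 0\le u\le2mx,\ W_{\min}\le W\le\max\{W_{\min},W_{\max}\}\}.
\]
The preceding arguments also apply to its points with $u=0$, where $u'>0$. A solution starting in this set cannot tend to the origin during the slip phase, since $\cL$ increases. It cannot do so after $t_2$ either, since $W$ is positive and increasing once $v\ge\xi/\alpha$. So it completes a loop, and the crossings at $t_1$ and $t_3$ are transversal. The return map is thus a continuous self-map of the set, and Brouwer's theorem applies.
\end{proof}

\section{Reduced problem}\label{s:red}
For $\vare=0$ the motion takes place on the attracting critical manifold $C_0=\{u=0\}$, where $y'=g$ and $z'=W$. At $\alpha=\xi$ this system has the first integral
\[
H(y,z)=1-\rho\,\bigl(1+\xi y-\xi G(z)\bigr)
\]
(Gu et al 1984, Bossolini et al 2017). The levels $H=h\in(0,1)$ are closed orbits around the origin, and $H=1$ is the unbounded separatrix $W=1$.

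We extend $H$ along the fast fibres by setting
\[
\cH=H(y,z+u)=1+\xi\e^x-\rho\,\bigl(1+\xi+\xi x+\xi(1+\xi)y\bigr).
\]
On the plane $z=0$,
\begin{equation}\label{Hsec}
\cH=1-\rho\bigl(1+\xi y-\xi G(u)\bigr)=1+\e^W\bigl(W-1+\xi G(u)\bigr).
\end{equation}
Using $v\e^x=\rho\e^{-u}$ and $u\dd t=m\dd v$, we find the exact identity
\begin{equation}\label{dH}
\mathrm d\cH=\delta\xi\rho z\dd y-m\xi\rho\bigl[(1+\xi)(v-1)-\sigma\chi(u)\bigr]\dd v,\qquad \chi(u)=\frac{1-\e^{-u}}u .
\end{equation}
Note that $z\dd y\ge0$ along solutions. Put $h_i=\cH(t_i)$. Integration over a loop, with one integration by parts, gives the balance law
\begin{equation}\label{bal}
h_3-h_0=\delta I_0-m(I_1-I_2),
\end{equation}
where
\[
I_0=\xi\oint\rho z\dd y,\qquad I_1=\frac{\xi^2(1+\xi)}2\oint\rho(v-1)^2\dd y,\qquad I_2=\xi\oint\rho\sigma\chi(u)\dd v .
\]

We evaluate these integrals on $\{H=h\}\subset C_0$ with $\alpha=\xi$. There $I_0=\oint\rho\dd z$ and $\rho\sigma=\rho(1+\xi g)-(1-h)$. The Melnikov ratio is therefore
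\begin{equation}\label{R}
R(h):=\frac{I_1-I_2}{I_0}=\xi(1+\xi)\frac{\oint\rho(v-1)^2\dd z}{\oint\rho\dd z}-\xi .
\end{equation}

\begin{proposition}\label{mono}
We have $\mathrm dR/\mathrm dh>0$ on $(0,1)$, $R(h)=-\xi+\frac12(1+\xi)h+o(h)$ as $h\to0$, and
\[
R_\infty:=\lim_{h\to1}R(h)=
\begin{cases}\infty,&\xi\le2,\\[2pt] \dfrac{6\xi^2}{(\xi-1)(\xi-2)},&\xi>2.\end{cases}
\]
\end{proposition}
The proof pairs points of equal potential. This device is familiar from the criteria for Abelian integrals of Li and Zhang (1996) and Grau et al (2011).
\begin{proof}
Put $q=1-W$ and $\ell=-\ln(1-h)$. The level set is $q-1-\ln q=\ell-\xi G(z)$, and on it $\rho=(1-h)/q$. For $k>0$ let $q_1<1<q_2$ solve $q-1-\ln q=k$, and put $\Phi(k)=1/q_1-1/q_2$. The quotient in \eqref{R} is the mean of $(v-1)^2$ for the probability density proportional to $\Phi(\ell-\xi G(z))$ on $\{\xi G<\ell\}$. Since $\Phi(0)=0$, its $\ell$-derivative is the covariance of $(v-1)^2$ and $(\Phi_k/\Phi)(\ell-\xi G)$.

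From $\mathrm dq_i/\mathrm dk=q_i/(q_i-1)$ we obtain
\[
\frac{\Phi_k}{\Phi}=1+\frac{q_1}{1-q_1}\cdot\frac{q_2}{q_2-1},
\]
which is strictly decreasing in $k$. So the second random variable is a strictly increasing function of $G$.

A given value of $G$ is taken at two points $v_-<1<v_+$, with conditional weights proportional to $1/|g_\pm|$. The conditional mean of $(v-1)^2$ is thus
\[
(v_++v_--1)(v_+-1)(1-v_-).
\]
Since $G=-g-\ln(1-g)$, we have $g_+<|g_-|$. Hence $\mathrm d(v_++v_-)/\mathrm dG=v_+/g_+-v_-/|g_-|>0$. All three factors are positive and increasing in $G$, so the covariance is positive.

The expansion at $h=0$ follows from $\Phi(k)\sim2\sqrt{2k}$ and $G\sim z^2/2$. As $\ell\to\infty$, the function $\e^{-\ell}\Phi(\ell-\xi G)$ increases to $\e^{1-\xi G}$. For this limit density, $1/v$ has the gamma distribution with shape $\xi$ and rate $\xi$. The mean of $(v-1)^2$ is $(\xi+2)/((\xi-1)(\xi-2))$ for $\xi>2$, and is infinite otherwise.
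\end{proof}

\section{Analysis of the perturbed problem for $\vare>0$}\label{s:pert}
We use Fenichel's theory in the following form (Fenichel 1979, Jones 1995). A compact disc in $C_0$ perturbs to a locally invariant graph $S_\vare$, on which $u=O(m)$. The graph and the flow on it are smooth to any prescribed finite order, jointly in the parameters and up to $m=0$. A solution that starts at a small distance $d$ from $S_\vare$ approaches, exponentially, a solution on $S_\vare$ that starts $O(d)$ away, for as long as the latter remains in $S_\vare$.

\begin{proposition}\label{small}
Fix $0<h^-<h^+<1$, and let $m$ and $|\delta|$ be small. There is a continuous, strictly increasing function $\delta_m(h)=mR(h)+O(m^2)$ on $[0,h^+]$, with $\delta_m(0)=\alpha_H-\xi$, that has the following property. The solution on $S_\vare$ through $z=0$, $y<0$, $H(y,0)=h$ returns further out if $\delta>\delta_m(h)$ and further in if $\delta<\delta_m(h)$. It is a hyperbolic attracting limit cycle if $\delta=\delta_m(h)$. Consequently:
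\begin{itemize}
\item[(a)] If $\delta<\delta_m(h^+)$, a solution that has a loop with $h_0\le h^-$ converges to the origin or to a hyperbolic attracting limit cycle.
\item[(b)] If $\delta>\delta_m(h^+)$, a solution that does not converge to the origin has infinitely many loops with $h_0>h^-$.
\item[(c)] The origin is asymptotically stable at $\alpha=\alpha_H$.
\end{itemize}
\end{proposition}
\begin{proof}
Parametrize the half-line by $w=-\xi y$, so that $h=1+\e^w(w-1)$. Let $d(w;m,\delta)$ be the displacement of the return map on $S_\vare$. The quotient $d/w$ is smooth up to $w=0$ and vanishes for $m=\delta=0$. By \eqref{Hsec} and \eqref{bal}, its linear part in $(m,\delta)$ is $I_0(\delta-mR(h))/(w^2\e^w)$. The factor $I_0/w^2$ is positive, also in the limit $w\to0$. The implicit function theorem gives
\[
d=w\,d_+\cdot\bigl(\delta-m\tilde R(w,m)\bigr),\qquad d_+>0,\qquad \tilde R(w,0)=R(h(w)).
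\]
At $\delta=m\tilde R(0,m)$ the origin has imaginary eigenvalues, so this value is $\alpha_H-\xi$. For a planar equilibrium with imaginary eigenvalues the displacement has no quadratic term. Hence $\tilde R_w(0,m)=0$ for all small $m$.

By Proposition \ref{mono}, $\tilde R_{ww}(0,0)>0$, and $\tilde R_w(w,0)>0$ for $w>0$. Therefore $\tilde R_w(w,m)>0$ for all $w>0$ in the interval and all small $m$. We take $\delta_m=m\tilde R$. Statements (a)--(c) follow from the monotonicity of the planar return map and the attraction to $S_\vare$, because points of $\Sigma$ with $\cH<1$ have $W<1$ and $u\le2m$.
\end{proof}

\section{Statement of the main result}\label{s:main}
\begin{theorem}\label{main}
For every $\xi>0$ there is $\vare_0>0$ such that the following holds for all $0<\vare<\vare_0$ and all $\alpha>0$.
\begin{itemize}
\item[(i)] If $\alpha\le\alpha_H$, the origin of \eqref{sys} is globally asymptotically stable.
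\item[(ii)] If $\alpha>\alpha_H$, there is exactly one periodic orbit $\Gamma_{\vare,\alpha}$. It is hyperbolic, and it attracts every solution outside the one-dimensional stable manifold of the origin.
\end{itemize}
The orbits $\Gamma_{\vare,\alpha}$ depend analytically on $\alpha\in(\alpha_H,\infty)$ and shrink to the origin as $\alpha\downarrow\alpha_H$.
\end{theorem}

\begin{theorem}\label{amp}
Let $\vare\to0$ and $\alpha\to\alpha_0\in[\xi,\infty)$, with $\alpha>\alpha_H$ and $(\alpha-\xi)/(\vare\xi)\to r\in[-\xi,\infty]$. Let $Y$ be the maximum of $y$ on $\Gamma_{\vare,\alpha}$.
\begin{itemize}
\item[(i)] If $r<R_\infty$, then $\Gamma_{\vare,\alpha}$ converges to the level $\{H=h\}\subset C_0$ with $R(h)=r$. Otherwise $Y\to\infty$.
\item[(ii)] Suppose that $r=\infty$ or $r>R_\infty$, and that $\ln(\alpha-\xi)/\ln\vare\to\gamma\in[0,1]$. If $(\xi,\gamma)\ne(2,1)$, then
\[
\frac{Y}{\ln(1/\vare)}\to
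\begin{cases}(\alpha_0-\gamma)/\xi,&\gamma\le\xi/2,\\ (1-\gamma)/(2-\xi),&\gamma>\xi/2.\end{cases}
\]
If $(\xi,\gamma)=(2,1)$, then $Y=\min\{\frac12\ln(1/\vare),\ (\alpha-2)/(48\vare)\}+o(\ln(1/\vare))$.
\end{itemize}
\end{theorem}

\begin{remark}
For $\xi>2$ the amplitude passes from $O(1)$ to $(1-1/\xi)\ln(1/\vare)$ as $(\alpha-\xi)/\vare$ crosses $6\xi^3/((\xi-1)(\xi-2))$. For $\xi<2$ there is no such jump. With the usual value $\xi=0.5$, the two laws in (ii) meet at $\alpha-\xi=\vare^{1/4}$.
\end{remark}
\begin{remark}
For fixed $\alpha>\xi$, uniqueness identifies $\Gamma_{\vare,\alpha}$ with the cycle of Kristiansen (2020), so it converges to $\Gamma_0$. Our proofs do not use that theorem.
\end{remark}

\section{Large loops}\label{s:large}
From now on we work along a sequence of parameters with $m\to0$ and $\alpha\to\alpha_0\in[0,\infty]$. Statements are meant to hold far enough along the sequence. Positive constants $c,C$ depend only on $\xi$ and $\alpha_0$, and all estimates are uniform over the loops concerned. We write $\delta_\pm=\max\{\pm\delta,0\}$.

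A loop is \emph{late} if it and its predecessor both have $W_0\le W_{\max}$. By Lemma \ref{bounds}, all but finitely many loops of a solution are late. On any loop with $W_0\le W_{\max}$,
\begin{equation}\label{size}
Z\le C\Lambda,\qquad |x|+|y|+|z|+|u|\le C\beta\Lambda,\qquad -W\le C\beta\Lambda .
\end{equation}
If $\alpha_0<\infty$, then also $\rho\le L^C$, $a\le CL^2$ and $|\sigma|\le CL$.

\subsection{Arrest and healing}
The first lemma says that $x$ is very negative when the block stops abruptly.

\begin{lemma}\label{arrest}
Suppose that $u\le-F<0$ at some time on a loop, and that $-W\le M$ and $-\sigma\le M$ up to that time. Then at that time
\[
x\le\xi+\frac F2-\beta z_F,\qquad z_F=\frac12\ln\frac{F^2}{2Mm}.
\]
\end{lemma}
\begin{proof}
While $u<0$ we have $u'\ge-M$. So $u\le-F/2$ on the preceding slip interval of length $F/(2M)$. Since $a'=2u$, we have $z\ge z_F$ at the start of this interval, and hence all the way back to the last zero of $u$. At that zero $W\le0$, so $x\le\xi-\beta z_F$. This inequality persists while $z\ge z_F$. The final interval adds at most $F/2$ to $x$.
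\end{proof}

Let $\alpha_0<\infty$ and $W_0\le W_{\max}$. Taking $F=1/L$ and $M=CL$, and using $\rho\e^{-u}=v\e^x$, we get
\begin{equation}\label{chi}
\e^x\le m^{\beta/2}L^C\quad\text{and}\quad\rho\chi(u)\le v\,m^{\beta/2}L^C\qquad\text{wherever }u\le-1/L .
\end{equation}
Elsewhere $\chi(u)\le C$. So $\rho\chi(u)\le L^C$ everywhere, and \eqref{dH} gives
\begin{equation}\label{almost}
\Delta\cH=\delta\xi\int\rho z\dd y+O(m^{1/3})
\end{equation}
on any part of the stick phase, and on any unimodal loop with $v\le m^{-1/4}$.

\begin{lemma}\label{return}
Let $\alpha_0<\infty$. On a late loop, $W_0,W_3\le C$ and $h_0,h_3\le1+C\delta_++Cm^{1/3}$. Moreover $|z|\le C(1+|y|)$ in the stick phase, and
\[
\cH(t_1)\ge1-(1+\xi Y)\e^{-\xi Y},\qquad h_3\ge\cH(t_1)-C\delta_--Cm^{1/3}.
\]
\end{lemma}
\begin{proof}
We first show that $Y\ge-Cm$. Suppose that $Y<0$. From the last local maximum of $z$ until $t_1$ we have $u\le0$, $-1\le y<0$ and $W\ge-\xi$. The slip with $z\ge1$ on this stretch is at most $2$, and $(z+K)'\ge-\xi$. So $z\le C$ there, and $u\ge-Cm$ by Lemma \ref{transit}(a). After the last zero of $W$ we have $(z+u)'=W-u\ge0$. At that zero, therefore, $z\le Cm$ and $y=\varphi(z)/\xi\ge-z\ge-Cm$.

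The lower bound for $\cH(t_1)$ is immediate from \eqref{Hsec}. The same formula gives $\cH(t_1)\le1$ if $u(t_1)\ge-1/L$. Otherwise it gives $\cH(t_1)\le1+\xi\e^x\le1+m^{1/3}$, by \eqref{chi}.

On $[t_2,t_3]$, inequality \eqref{cone} gives
\begin{equation}\label{zdot}
\dot z\le2vW\le2(\xi+vW_3).
\end{equation}
So $\dot z\le-C\dot y$ while $v\le1/(2+W_3)$. It follows that $|z|\le\ln(2+W_3)+C(y-y(t_3))$ on $[t_2,t_3]$, and hence on the whole stick phase. The integral in \eqref{almost} over this phase is thus at most $C\e^{W_3}\ln(2+W_3)$, and
\[
\e^{W_3}(W_3-1)\le h_3-1\le Cm^{1/3}+C\delta_+\e^{W_3}\ln(2+W_3).
\]
This bounds $W_3$, and the claims about $h_3$ and $z$ follow. Applying them to the preceding loop bounds $W_0$ and $h_0$.
\end{proof}

\begin{lemma}\label{stick}
Let $\alpha_0\in[\xi,\infty]$. There is $Y_0$ such that every late unimodal loop with $Y\ge Y_0$ has the following properties.
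\begin{itemize}
\item[(a)] After $t_1$, $v$ falls to $4/Y$ within slip $m+CY^{-1}\ln Y$, and meanwhile $y\ge Y/2$.
\item[(b)] The slip with $v\ge\frac12$ in the stick phase is at most $C$, and $u(t_3)\ge m/100$.
\item[(c)] If $\alpha_0<\infty$, then $\int_{t_1}^{t_3}\rho z\dd y\ge c$. Also, in $[t_*,t_1]$ the slip with $z\le1$ is $O(1)$ and the slip with $a\le L$ is $O(\sqrt L)$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) While $v\ge4/Y$ and $y\ge Y/2$ we have $W\le\xi/v-\xi y\le-\xi Y/4$. Lemma \ref{transit}(b) bounds the slip. Since $|y'|\le Y/4$, $y$ loses less than $Y/2$.

(b) On $[t_2,t_3]$ we have $z'\le2W$, so $\mathrm dW/\mathrm dz\ge\delta+\xi|g|$ wherever $W\le\frac14$. As $\delta\ge-o(1)$ and $v(t_2)\le4/Y$, we get $W\ge\frac14$ at $v=\frac12$, and $W\ge\frac15$ afterwards. Lemma \ref{transit}(b) bounds the slip. On this last stretch $\mathrm du/\mathrm dz=aW/u-1-a>1$ whenever $u\le m/100$.

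(c) While $v$ rises from $\frac14$ to $\frac12$ we have $y\le4$, because $W\ge0$. By \eqref{zdot} this takes time at least $c$, which gives the integral bound. By \eqref{fall}, $W\le-1$ on the part of $[t_*,t_1]$ with $z\le1$. On the part with $z\ge1$ we have $W\le-\xi\sqrt L/2$ after slip $\sqrt L$ from $t_*$. Apply Lemma \ref{transit}(b) to each part.
\end{proof}

\subsection{The range $\delta\ge L^{-4}$}
To follow the onset of rupture we use $B=W-1+\theta K$. If $\delta\ge0$, then on $[t_0,t_*]$
\begin{equation}\label{B}
B'=\delta+\theta(B-\theta K)+\theta'K\ge\delta+\theta(B-\theta K).
\end{equation}
When $\alpha$ and $W_0$ are bounded, Lemma \ref{uni} gives $0\le K\le Ca(1+z)$ on this interval.

\begin{lemma}\label{far}
Let $\delta\ge L^{-4}$, where $\alpha_0=\infty$ is allowed. Consider a solution that does not converge to the origin. On all but finitely many of its loops, $a$ reaches $\alpha L$ within slip $O(\ln L)$ after $t_0$, and $Y\ge c\alpha\Lambda$.
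\end{lemma}
\begin{proof}
We first show that eventually $W_0\ge1$. For $\alpha_0=\infty$ this follows from Proposition \ref{exist}.

Let $\alpha_0<\infty$. Some late loop has $h_0\ge c$, by Proposition \ref{exist} if $\alpha_0>\xi$ and by Proposition \ref{small}(b) if $\alpha_0=\xi$. On such a loop $W_0\ge c$, and $W\ge W_0-\xi s$ in the slip phase, with $s$ counted from $t_0$. Lemma \ref{transit}(b) then shows that $z\ge c$ on a slip interval of length $c$ on which $y\le0$. So $I_0\ge c$. If $v\le m^{-1/4}$ on the loop, \eqref{almost} gives $h_3\ge h_0+c\delta$. Otherwise $Y\ge L/4-1$, and Lemmas \ref{return} and \ref{stick}(c) together with \eqref{almost} give $h_3\ge1+c\delta$. Thus eventually $h_0\ge1+c\delta$. By \eqref{Hsec} this implies $W_0\ge1$, since $G(u)=O(m^2)$ on $\Sigma$.

Next we show that $v$ reaches $m^{-1/4}$ within slip $O(\ln L)$. Suppose first that $\delta=L^{-4}$ and $W_0=1$. While $v\le m^{-1/4}$ we have $K=o(\delta)$, so $B'\ge\delta/2+\theta B$ with $B(t_0)\ge0$. Hence $B\ge\delta s/2$ and $W\ge\frac12$, and $z$ keeps rising. After bounded slip $\theta\ge\xi/2$, and then $B\ge c\delta\e^{\xi s/2}$. Since $B\le CL$, the claim follows in this case.

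In general, use $z\ge0$ as the independent variable:
\[
\frac{\mathrm du}{\mathrm dz}=\frac{aW}u-1-a,\qquad \frac{\mathrm dW}{\mathrm dz}=\theta-\frac{\xi ga}u .
\]
This system is cooperative, and its right-hand side is non-decreasing in $\alpha$. By the comparison principle (Smith 1995), our solution dominates the one with $\delta=L^{-4}$ and initial values $W=1$, $u=\min\{u(t_0),m\}$. Its slip $\int(a/u)\dd z$ is therefore no larger.

From then on $W\ge\alpha L/4-\xi-\xi s\ge\alpha L/5$, as long as $s\le\sqrt L$. By Lemma \ref{transit}(b), $a$ reaches $\alpha L$ after bounded further slip. Hence $Z\ge\Lambda/2-C$, and $\xi Y\ge\varphi(Z)\ge c\alpha\Lambda$.
\end{proof}

\subsection{The range $\alpha_0=\xi$, $\delta\le L^{-4}$}
For a loop let $S$ be the total slip, and put
\[
\mu=\min\{1,m\e^{2Z}\},\qquad E=\max_{[t_0,t_1]}a\rho,\qquad \lambda=\tfrac14\min\{1,\xi\}.
\]

\begin{lemma}\label{near}
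Let $\alpha_0=\xi$ and $\delta\le L^{-4}$. For every large $Z_0$ there is $\eta>0$ such that every late loop with $h_0\ge1-\eta$ is unimodal and has $Z\ge Z_0$. It also has the following properties, with constants independent of $Z_0$.
\begin{itemize}
\item[(a)] $Y\ge Z/2$ and $m\e^{2Z}\le CZ^2\mu$. The quantities $S$, $|y|$, $|z|$, $|\sigma|$ and $-W$ are at most $CZ$.
\item[(b)] $a\ge a(t_*)/2$ on a slip interval of length $c$ after $t_*$.
\item[(c)] Let $\delta\ge0$. If $W$ reaches $2$ on $[t_0,t_*]$ while $a\le L^{-2}$, then $a$ exceeds $L^{-2}$ after further slip $O(\ln L)$.
\item[(d)] Let $\delta\ge0$. Then $h_3-h_0\ge c\delta-C\mu\e^{-2\lambda Z}$ if $\mu\le L^{-2}$, and $h_3-h_0\ge-CL^{-4}$ otherwise.
\end{itemize}
\end{lemma}
\begin{proof}
By Lemma \ref{return}, $1-C\eta\le W_0\le1+o(1)$. By Fenichel's theory the loop follows the separatrix $z'=1$ up to $z=Z_0$, if $\eta$ is small. It is therefore unimodal, and it reaches $z=1$ within slip $2$.

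(a) Where $z\ge1$ or $v\le\frac12$ we have $\mathrm ds\le2|\mathrm dy|$. The remaining slip is bounded, by the above and Lemma \ref{stick}. The other claims follow from Lemmas \ref{bounds}, \ref{uni} and \ref{return}.

(b) Since $W(t_*)\ge-\xi$, we have $W\ge-C$ while $\Delta s\le1$ and $|\Delta z|\le1$. There $a'=2u\ge-C\mu$, by Lemma \ref{transit}(a).

(c) While $a\le L^{-2}$ we have $K=O(1/L)$. When $W=2$ we have $B\ge1$, and $z\ge c$ by Lemma \ref{uni}. So $B'\ge cB$ by \eqref{B}. Thus $W$ stays positive, $z$ keeps rising, and $B\le CL$ bounds the slip.

(d) Let $\mu\le L^{-2}$. By (c) and \eqref{fall}, $W\le2$ in the slip phase. So $y\ge z-C$ there, and $E\le C\mu\e^{-\min\{2,\xi\}Z}$. The stick phase contributes negatively to $I_1$, so $mI_1\le CZE$. Lemma \ref{transit}(a) gives $u\ge-1$, so $|I_2|\le CZ\e^Z$. As $I_0\ge c$, the claim follows from \eqref{bal}. If $\mu>L^{-2}$, then $Y\ge cL$ and Lemma \ref{return} applies.
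\end{proof}

\section{Contraction along large loops}\label{s:contr}
In the coordinates $(a/2,z+K,y)$, with the slip as time, the vector field is $(u,W,g)$. Its variational equation is
\[
p_1'=p_2-(1+1/a)p_1,\qquad p_2'=\theta p_1/a-\xi p_3,\qquad p_3'=p_1/(av).
\]
The minors $n_1=Wp_3-gp_2$, $n_2=up_3-gp_1$ and $n_3=Wp_1-up_2$ determine $p$ modulo the vector field. They satisfy $un_1=Wn_2+gn_3$ and
\begin{equation}\label{n}
n_1'=\frac{\theta n_2}a+\frac{n_3}{av},\qquad n_2'=n_1-\Bigl(1+\frac1a\Bigr)n_2,\qquad n_3'=\xi n_2-\Bigl(1+\frac1a\Bigr)n_3 .
\end{equation}
We put $|n|=\max\{|n_1|,|n_2|,|n_3|/\xi\}$. The first lemma is a form of the classical criterion of Borg (1960).

\begin{lemma}\label{borg}
Fix the parameters. Suppose that, from some time on, the loops of a solution have bounded slip and satisfy Lemma \ref{stick}(b). Suppose also that $|n|$ decays exponentially in the number of loops, uniformly in the starting loop and in $p$. Then the solution converges to a hyperbolic attracting limit cycle.
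\end{lemma}
\begin{proof}
The loops are bounded, have bounded duration, and meet $z=0$ uniformly transversally at their end points $X_j$. The local Poincar\'e maps over $k$ loops are therefore defined, with uniform $C^2$ bounds, on discs of a fixed radius about the $X_j$. For large $k$ their derivatives at $X_j$ have norm at most $\frac14$. So they are $\frac12$-Lipschitz on discs of some fixed radius $d$. Choose $i<j$ with $|X_{ik}-X_{jk}|<d/2$. The composite map contracts the disc about $X_{ik}$ into itself, and its fixed point gives the cycle.
\end{proof}

\subsection{Two linear estimates}
Where $\theta\ge0$, system \eqref{n} is cooperative. Then $|n_i|\le\bar n_i$ for any solution $\bar n$ of \eqref{n} that satisfies these inequalities initially. The ratios $P=\bar n_2/\bar n_1$ and $Q=\bar n_3/\bar n_1$ obey
\begin{equation}\label{PQ}
\begin{gathered}
P'=1-(1+1/a+\tau)P,\qquad Q'=\xi P-(1+1/a+\tau)Q,\\
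\tau:=\frac{\bar n_1'}{\bar n_1}=\frac{\theta P}a+\frac Q{av}\ge0 .
\end{gathered}
\end{equation}

\begin{lemma}\label{coop}
Over an interval where $\theta\ge0$, $\ln|n|$ increases by at most $\alpha\min\{1+\Delta s,\int\mathrm ds/a\}$.
\end{lemma}
\begin{proof}
Start from $\bar n=|n|(1,1,\xi)$. By \eqref{PQ} the inequalities $P\le1$ and $Q\le\xi P$ persist, so $\tau\le\alpha P/a$. Also $P/a\le\min\{1-P',1/a\}$.
\end{proof}

At low velocities the relevant rate is
\begin{equation}\label{b}
b:=\alpha z-\xi y+\delta=(z+K)'+\theta=(a/2-x)'+\delta .
\end{equation}
Put $N=v(n_1+bn_2+n_3)$, $J=|n_2|+|n_3|$ and $\Theta(s)=\exp\int_0^sb$.

\begin{lemma}\label{creep}
Consider an interval, starting at $s=0$, on which $v\le V$ and $a(4|b|+2\xi)\le1$. Let
\[
\cI=\int\bigl(v(1+|b|)^2+\xi v+|(vb)'|+|v'|\bigr)\dd s,\qquad \cN=\bigl(|N(0)|+\cI J(0)\bigr)\e^{2mV\cI}.
\]
Then on this interval
\[
|N|\le\Theta\cN,\qquad J\le\Theta\bigl(J(0)+2mV\cN\bigr),\qquad (J/\Theta)'\le\frac{2mv\cN-J/\Theta}{2a}.
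\]
\end{lemma}
\begin{proof}
From \eqref{n} and $un_1=Wn_2+gn_3$ we get $(vn_1)'=(v/a)(bn_2+n_3)$. Hence
\[
N'=bN-v(1+b)(bn_2+n_3)+\xi vn_2+(vb)'n_2+v'n_3 .
\]
So $|(N/\Theta)'|$ is at most $J/\Theta$ times the integrand of $\cI$. Substituting $n_1=N/v-bn_2-n_3$ in \eqref{n} gives $J'\le|N|/v+(|b|+\xi-1/a)J$ almost everywhere. Therefore
\[
(J/\Theta)'\le\frac{2mv|N|/\Theta-J/\Theta}{2a},
\]
and $J/\Theta\le J(0)+2mV\max_{[0,s]}|N/\Theta|$. Gronwall's inequality for this running maximum finishes the proof.
\end{proof}
To estimate $\cI$ we will use $(vb)'=(b+\alpha)v'-\xi vy'$ and the piecewise monotonicity of $v$ and $y$.

\subsection{The range $\delta\ge L^{-4}$}
\begin{proposition}\label{cfar}
Let $\delta\ge L^{-4}$. Every solution converges to the origin or to a hyperbolic attracting limit cycle.
\end{proposition}
\begin{proof}
Consider late loops that satisfy Lemma \ref{far}, and cut the solution at $v=V:=\xi/\alpha$.

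\emph{The part $v\ge V$.} Here $\theta\ge0$. We claim that the slip with $a\le\alpha\sqrt L$ is $o(\Lambda)$. It consists of the following pieces.
\begin{itemize}
\item In the rise through $V\le v\le\frac12$ we have $W\ge0$ and $W'\ge\xi$. After slip $\sqrt\Lambda$, Lemma \ref{transit}(b) applies with $w=\xi\sqrt\Lambda$. This piece is $O(\sqrt\Lambda)$.
\item The rest of the rise is $O(\ln L)$, by Lemmas \ref{stick}(b) and \ref{far}.
\item In the descent to $z=0$ we have $Z-z\ge\frac14\ln L$, so $W\le-\frac15\alpha\ln L$ by \eqref{fall}. By Lemma \ref{transit}(b) this piece is $o(\Lambda)$.
\item The descent from $v=1$ to $v=V$ is $o(1)$, by Lemma \ref{stick}(a).
\end{itemize}
The slip with $a\ge\alpha\sqrt L$ is $O(\alpha\Lambda)$, because $y'\ge\frac12$ there. By Lemma \ref{coop}, $\ln|n|$ increases by at most $o(\alpha\Lambda)$ on this part.

\emph{The end point of this part.} Call its coordinates $x_V$ and $y_V$. If $u(t_1)\ge-\alpha$, then $x(t_1)\le\alpha-\xi Y$. Otherwise Lemma \ref{arrest} applies with $F=\alpha$ and $M=C\alpha\Lambda$. In both cases $x(t_1)\le-c\alpha\Lambda$. From $t_1$ to $v=V$ we have $x'\le C\alpha\Lambda$, and the slip is $o(1)$. So $x_V\le-c\alpha\Lambda$, while $y_V\ge Y/2$.

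\emph{The part $v\le V$.} For $v\le\frac12$ we have $\mathrm ds\le2V|\mathrm dy|$, so the slip is $O(\Lambda)$ by \eqref{size} and Lemma \ref{stick}(b). Also $|b|\le\alpha|z|+C\alpha\Lambda$, and $v|z|^k\le CV\Lambda^k$ for $k=1,2$. Hence $a|b|\le CmV\Lambda\to0$, $\cI\le C\alpha\Lambda^3$ and $mV\cI\le Cm\Lambda^3=o(\alpha\Lambda)$. By Lemma \ref{creep}, $\ln|n|$ increases by at most $\int b\dd s+o(\alpha\Lambda)$.

Since $z$ has the same value at both ends, \eqref{b} gives $\int b\dd s=\Delta u+\int\theta\dd s$. At the final point $u\le2aW=o(\alpha\Lambda)$ and $y\le0$. Thus $\Delta u\le x_V+\xi y_V+o(\alpha\Lambda)$. While $y\ge\alpha\sqrt\Lambda$ we have
\[
(x-a/2)'=\xi y-\alpha z\ge\xi\alpha\sqrt\Lambda ,
\]
so this stretch has slip $O(\sqrt\Lambda)$. Over it, $\theta=\delta+\xi y'$ integrates to $-\xi y_V+O(\alpha\sqrt\Lambda)$. Elsewhere $\theta\le0$. Therefore $\int b\dd s\le x_V+o(\alpha\Lambda)$.

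Over a full turn $|n|$ is thus multiplied by at most $\e^{-c\alpha\Lambda}$, and Lemma \ref{borg} applies.
\end{proof}

\subsection{The range $\alpha_0=\xi$, $\delta\le L^{-4}$}
Here expansion and contraction cancel to leading order, and the sign is decided by a term of size $\mu$.

\begin{proposition}\label{cnear}
Let $\alpha_0=\xi$ and $\delta\le L^{-4}$. There is $\eta>0$ such that every solution whose loops eventually all have $h_0\ge1-\eta$ converges to a hyperbolic attracting limit cycle.
\end{proposition}
\begin{proof}
We use Lemma \ref{near} with $Z_0$ large. On $\Sigma$ we have $|n_2|=u|n_1|/W\le2m|n_1|$. So
\[
\|n\|=\rho\max\{|n_1|,\ |n_3|/(3m)\}
\]
defines a norm on the tangent planes of $\Sigma$. In Steps 1--4 we prove that
\begin{equation}\label{key}
\ln\frac{\|n(t_3)\|}{\|n(t_0)\|}\le C_1\delta_+Z-c_1\mu .
\end{equation}
Normalize $\|n(t_0)\|=\rho(t_0)$ and put $V=\e^{Z/4}$. Let $\nu$ denote any quantity of size $O(\mu Z^C\e^{-Z/4})$. By Lemma \ref{near}(a), $m\e^Z=\nu$. On the parts of the loop where $v\le V$, Lemma \ref{creep} applies with $|b|\le CZ$ and $\cI\le CVZ^3$.

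\emph{Step 1: from $t_0$ to $v=V$.} Here $J(0)\le5m$, $\cN\le1+\nu$ and $K=\nu$. By \eqref{b}, at the end of the step $\Theta=V\exp(\int\theta\dd s+\nu)$. Lemma \ref{creep} then gives
\[
|n_1|\le(1+\nu)\e^{\int\theta\dd s},\qquad J\le\nu\,\e^{\int\theta\dd s}.
\]

\emph{Step 2: the part $v\ge V$.} Here $\theta\ge\xi/2$. Start $\bar n$ from the bounds of Step 1, so that initially $P,Q=\nu$. By \eqref{PQ}, $P\le\mu$ and $Q\le\xi\mu$, and
\[
\int\tau\dd s\le\int\theta(1-P-P')\dd s+\frac1V\int(\xi P-Q')\dd s\le\int\theta\dd s-\frac\xi4\int P\dd s+\nu .
\]
In the last inequality we integrated $\theta P'$ by parts and used that $\theta$ increases by at most $\xi/V$. On the interval of Lemma \ref{near}(b) we have $P'\ge1-CP/\mu$, so $\int P\dd s\ge c\mu$. Hence $\int\tau\dd s\le\int\theta\dd s-c\mu$.

\emph{Step 3: gentle arrest.} Suppose that $u\ge-1$ when $z$ descends through $Z/2$. At that point each of $f=-u,P,Q$ is at most $CZ\mu$, and afterwards each satisfies $f'\le CZ-f/a$. Since $a\le m\e^Z$, the bound $u\ge-1$ persists, and so $\mathrm ds/a\ge|\mathrm dz|$. At $v=V$, therefore,
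\[
f\le CZ\mu\e^{-Z/4}+CZm\e^Z=\nu .
\]
We apply Lemma \ref{creep} from this point to $t_3$. We have $\cN\le(1+\nu)V\bar n_1$ and $\Theta(t_3)=V^{-1}\exp(\int\theta\dd s+\nu)$. In the stick phase $v\le1$ and $\int\mathrm ds/a\ge(t_3-t_1)/m\ge1/m$. The last inequality of the lemma therefore gives, at $t_3$,
\begin{equation}\label{endJ}
J\le3m\Theta\cN,\qquad\text{and hence}\qquad\|n\|\le(1+Cm)\rho\,\Theta\cN .
\end{equation}
Over the whole loop, $\int\theta\dd s=\delta S+\xi(y(t_3)-y(t_0))$. The last term cancels the weight $\rho$, and \eqref{key} follows.

\emph{Step 4: abrupt arrest.} Suppose instead that $u<-1$ at that point. There $\e^x\le m^{\beta/2}L^C$ by \eqref{chi}. Since $x\ge-\beta Z$ and $a\le CL^2$, we have $Z=L/2+O(\ln L)$. By Step 1 and Lemma \ref{coop},
\[
\ln|n(t_*)|\le\xi y(t_*)+o(L)\le\xi L/2+o(L).
\]
By Lemmas \ref{coop} and \ref{stick}(c), the descent to $z=Z/2$ adds $O(\sqrt L)$. From there we use Lemma \ref{creep} with $\e^{Z/2}$ in place of $V$. It gives $\cN\le m^{-1/4}L^C|n|$. The last form of \eqref{b} gives $\Theta(t_3)\le m^{\beta/2}L^C$, and \eqref{endJ} holds as before. As $\beta\to1+\xi$, the total factor is at most $m^{1/4+o(1)}$. This proves \eqref{key}.

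\emph{Step 5: removing the term $\delta_+Z$.} If $\delta\le0$, Lemma \ref{borg} already applies. Let $\delta>0$, and define $Z_1\le L$ by $\delta=m\e^{(2-\lambda)Z_1}$. Let $c_2$ be the constant $c$ of Lemma \ref{near}(d). Put $\kappa=0$ if $Z_1\le Z_0$, and $\kappa=2C_1Z_1/c_2$ otherwise. We claim that
\[
T:=C_1\delta Z-\kappa(h_3-h_0)\le c_1\mu/2 .
\]
There are three cases, each of which uses Lemma \ref{near}(d).
\begin{itemize}
\item If $\mu>L^{-2}$, then $T\le CL^{-3}$.
\item If $\mu\le L^{-2}$ and $Z\ge Z_1$, then $\delta\le\mu\e^{-\lambda Z}$ and $\kappa\le CZ$. So $T\le C\mu Z\e^{-\lambda Z}$.
\item If $\mu\le L^{-2}$ and $Z<Z_1$, then $\mu\e^{-2\lambda Z}\le\delta\e^{-\lambda Z_0}$. So $h_3-h_0\ge c_2\delta/2$, and $T\le0$.
\end{itemize}
Thus every loop multiplies $\e^{-\kappa\cH}\|n\|$ by at most $\e^{-c_1m/2}$, and Lemma \ref{borg} applies.
\end{proof}

\section{Proof of the main result}\label{s:proof}
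\subsection{Proof of Theorem \ref{main}}
We claim that, for small $m$ and all $\alpha>0$, every solution converges to the origin or to a hyperbolic attracting limit cycle. Otherwise the claim fails along a sequence with $m\to0$. After passing to a subsequence, we are in one of three cases.

\emph{Case 1: $\alpha_0<\xi$.} By Lemma \ref{return}, late loops start within $o(1)$ of the segment $\{z=0,\ -1/\xi\le y\le0\}\subset C_0$, on which $H\le1$. For the reduced problem with $\alpha=\alpha_0$, identity \eqref{dH} shows that $H$ strictly decreases along non-constant solutions. Its sublevel sets below $1$ are compact. So the segment lies in the basin of the origin, which is a hyperbolic sink. By Fenichel's theory and Lemma \ref{loops}, all solutions of \eqref{sys} converge to the origin.

\emph{Case 2: $\delta\ge L^{-4}$.} This is Proposition \ref{cfar}.

\emph{Case 3: $\alpha_0=\xi$, $\delta\le L^{-4}$ and $\delta/m\to r\in[-\infty,\infty]$.} Take $\eta$ from Proposition \ref{cnear}. If $r<R_\infty$, choose $h^+>h^-\ge1-\eta$ with $R(h^+)>r$. Then either Proposition \ref{small}(a) or Proposition \ref{cnear} applies to each solution that does not converge to the origin.

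If $r\ge R_\infty$, take any $h^-\in[1-\eta,1)$. By Lemmas \ref{return} and \ref{near} there is $h^+\in(h^-,1)$ such that late loops with $h_0\ge h^+$ have $h_3\ge h^-$. Loops with $h_0\in[h^-,h^+]$ are unimodal and uniformly close to a level of $H$. For them, \eqref{bal} gives
\[
h_3-h_0=I_0\bigl(\delta-mR(h_0)+o(m)\bigr)>0 .
\]
So the inequality $h_0\ge h^-$ passes from each late loop to the next. By Proposition \ref{small}(b) it eventually holds, unless the solution converges to the origin. Proposition \ref{cnear} now applies. This proves the claim.

If $\alpha\le\alpha_H$, the origin is asymptotically stable, by section \ref{s:model} and Proposition \ref{small}(c). The claim then partitions $\mathbb R^3$ into open basins, one of which belongs to the origin. By connectedness there is no other.

If $\alpha>\alpha_H$, the solutions that converge to the origin form its stable manifold, which is a countable union of smooth arcs. The complement of this set in $\mathbb R^3$ is connected, and it is partitioned into the open basins of limit cycles. So there is exactly one cycle. Analytic dependence follows from hyperbolicity and uniqueness. The limit $\alpha\downarrow\alpha_H$ follows from Proposition \ref{small}. \qed

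\subsection{Proof of Theorem \ref{amp}}
For $r<R_\infty$, part (i) follows from Proposition \ref{small} and uniqueness. For $r\ge R_\infty$ it follows from Lemma \ref{far}, or from Lemma \ref{near} and Case 3 above, where $h^-$ may be taken arbitrarily close to $1$.

We turn to (ii), and pass to subsequences freely. The cycle is a single loop. Indeed, this holds at $\alpha=\xi$ by Proposition \ref{small}, and for $\alpha\ge\xi$ all zeros of $z$ on the cycle are simple, so their number does not depend on $\alpha$. If $\mu>L^{-2}$, let $y_d<y_e$ be the values of $y$ at the two points where $a=L^{-2}$.

\emph{Step 1: the rupture.} Let $\mu>L^{-2}$. Between these two points $z=L/2+O(\ln L)$. By Lemma \ref{uni}, $y_*:=y(t_*)=\alpha L/(2\xi)+O(\ln L)$, so $\varphi=\xi y_*+O(\ln L)$ there. Integrating \eqref{E2} gives
\[
(y_e-y_*)^2-(y_*-y_d)^2=O(L\ln L).
\]
With Lemma \ref{stick}(c) we obtain
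\begin{equation}\label{Y}
Y=\alpha L/\xi-y_d+o(L).
\end{equation}
If $\delta\ge L^{-4}$, then $\gamma=0$, and $y_d=O(\ln L)$ by Lemma \ref{far}. This proves the result in that case. From now on $cm\le\delta\le L^{-4}$, so that $h_0\to1$ and Lemma \ref{near} applies.

\emph{Step 2: $E=m^{\gamma+o(1)}$.} On the cycle, $\delta I_0=m(I_1-I_2)$. We have $E\ge m$ and $c\le I_0\le CL$. We claim that also
\[
cE-Cm\le mI_1\le CLE,\qquad m|I_2|\le CL\sqrt{mE}+o(E).
\]
For the lower bound, note that $E$ is attained in $[t_0,t_*]$. Either $v\le4$ at that point, and then $E\le Cm$, or Lemma \ref{near}(b) gives $v\ge2$ and $a\rho\ge cE$ on a slip interval of length $c$. The stick phase contributes $O(m)$.

In $mI_2$, the set where $u\ge-1/L$ contributes at most $CL\int_0^\infty\min\{m,E/v^2\}\dd v\le CL\sqrt{mE}$. By \eqref{chi}, the rest contributes at most $m^{\beta/2}L^C$. By Lemma \ref{transit}(a) the rest is empty unless $a(t_*)\ge cL^{-2}$, and in that case $E\ge m^{\alpha/2}L^{-C}$. This proves the claim, and it follows that $c\delta/L\le E\le CL^2\delta$.

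\emph{Step 3: the amplitude in terms of $E$.} Let $\hat t$ be the first time in $[t_0,t_*]$ at which $W=2$ or $a=L^{-2}$, and put $\hat t=t_*$ if there is none. On $[t_0,\hat t\,]$ we have $-\xi\le W\le2$, so $y=z+O(1)$. By Lemmas \ref{near}(c) and \ref{stick}(c) there are two alternatives.
\begin{itemize}
\item[(A)] $\mu\le L^{-2}$. Then $\hat t=t_*$, $Z\le L/2$, $Y=Z+o(L)$, and $E$ is comparable to $m\max\{1,\e^{(2-\xi)Z}\}$.
\item[(B)] $\mu>L^{-2}$. Then $y_d=y(\hat t)+O(\ln L)$, $y_d\le L/2+O(1)$, and $E=\max\{m,\e^{-\xi y_d}\}L^{O(1)}$.
\end{itemize}
Suppose that $\gamma<1$ or $\xi<2$. By Step 2, (A) forces $\xi<2$ and $Z/L\to(1-\gamma)/(2-\xi)$, and hence $\gamma\ge\xi/2$. Similarly, (B) forces $y_d/L\to\gamma/\xi$, and hence $\gamma\le\xi/2$. Together with \eqref{Y} this gives the stated limits, which agree at $\gamma=\xi/2$.

\emph{Step 4: $\gamma=1$ and $\xi\ge2$.} In case (B), Step 2 gives $\liminf y_d/L\ge1/\xi$. For each fixed $Y_1$, the part of the cycle with $y\le Y_1$ converges to the corresponding arc of the separatrix. In the slip phase this follows from Fenichel's theory. In the stick phase it follows from Lemmas \ref{return} and \ref{stick}(a), which place this part in a compact set and after $t_2$, together with \eqref{cone} and \eqref{almost}. Outside $[\hat t,t_*]$ we have the bounds
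\begin{equation}\label{tails}
v\le C\e^y,\qquad |z|\le C(1+|y|),\qquad |\sigma|\le C(1+|y|)\ \text{ where }u\ge-1/L .
\end{equation}
The set where $u\le-1/L$ contributes at most $m^{\beta/2-1}L^C=o(1)$ to $I_2$.

Let $\xi>2$. By \eqref{Y} we must show that (B) holds with $y_d/L\to1/\xi$. If not, then along a subsequence either (A) holds or $\e^{-\xi y_d}\le m^{1+c}$. In both cases $[\hat t,t_*]$ contributes $o(1)$ to $I_0$, $I_1$ and $I_2$. On the rest of the cycle, \eqref{tails} gives
\[
\rho(v-1)^2\le C\e^{-(\xi-2)y},\qquad \rho(1+|y|)\le C\e^{-y/2}(1+v)^{-3/2}.
\]
So the parts with $y\ge Y_1$ are uniformly small for large $Y_1$, and all three integrals converge to their values on the separatrix. The computation leading to \eqref{R} is valid there, with $\rho=\e^{1-\xi G}$. It yields $r=R_\infty$, contrary to our assumption.

Finally let $\xi=2$. Now $\rho\le m^{1-o(1)}$ on $[\hat t,t_*]$ in case (B). Together with \eqref{tails}, this gives $I_2=O(1)$ and $I_0\to\int\e^{1-2G}\dd z=\e^3/4$. On $[t_0,\hat t\,]$ the terms $\delta$, $K$ and $\int\theta'K\dd s$ in \eqref{B} are $o(1)$, and $B$ is bounded. If $|B|$ reaches a fixed positive value with $z\ge1$, it grows exponentially, so $\hat t$ follows within bounded slip. Hence $\rho v^2=\e^{W+2g-\delta z}$ is as close as we wish to $\e^3$, except on bounded slip intervals at the two ends. Thus $I_1\ge(6\e^3+o(1))\,y(\hat t)$. Equality holds in case (A), where the descent contributes $O(1)$. So (A) gives $\delta/m=(24+o(1))Z$, while (B) gives $\delta/m\ge(24+o(1))L/2$ and $Y=L/2+o(L)$. Since $m=2\vare$, this is the stated formula. \qed

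\section{Conclusions}
For small inertia, the Hopf bifurcation is the only bifurcation of equilibria or periodic orbits of \eqref{sys} as $\alpha$ runs through $(0,\infty)$. Below the threshold, even the perturbations that blow up in the quasi-static model return to steady sliding. Above it, a single earthquake cycle attracts almost every solution, and it joins the Hamiltonian orbits to the relaxation oscillations as Bossolini et al (2017) expected. The character of the transition depends on whether $v^2$ is integrable against $\rho\dd z$ along the separatrix, which happens exactly when $\xi>2$.

The proof does not give a numerical value for $\vare_0(\xi)$. It shows that chaotic motion of \eqref{sys}, of the kind reported by Erickson et al (2008), cannot persist as $\vare\to0$ at fixed $\xi$, however large $\alpha$ is. It does not decide what happens at a prescribed value of $\vare$, apart from the results of section \ref{s:loops}. We also leave open whether \eqref{hopf} is the threshold of global stability for all $\vare>0$.

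\section*{References}
\begingroup\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}\small
Borg G 1960 A condition for the existence of orbitally stable solutions of dynamical systems \emph{Kungl. Tekn. H\"ogsk. Handl. Stockholm} \textbf{153}

Bossolini E, Br\o ns M and Kristiansen K U 2017 Singular limit analysis of a model for earthquake faulting \emph{Nonlinearity} \textbf{30} 2805 (arXiv:1603.02448)

Ciardo F and Viesca R C 2024 Non-linear stability analysis of slip in a single-degree-of-freedom elastic system with frictional evolution laws spanning aging to slip (arXiv:2407.16846)

Erickson B, Birnir B and Lavall\'ee D 2008 A model for aperiodicity in earthquakes \emph{Nonlin. Processes Geophys.} \textbf{15} 1--12

Fenichel N 1979 Geometric singular perturbation theory for ordinary differential equations \emph{J. Differ. Equ.} \textbf{31} 53--98

Grau M, Ma\~nosas F and Villadelprat J 2011 A Chebyshev criterion for Abelian integrals \emph{Trans. Am. Math. Soc.} \textbf{363} 109--129

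Gu J-C, Rice J R, Ruina A L and Tse S T 1984 Slip motion and stability of a single degree of freedom elastic system with rate and state dependent friction \emph{J. Mech. Phys. Solids} \textbf{32} 167--196

Jones C K R T 1995 Geometric singular perturbation theory \emph{Dynamical Systems} (Lecture Notes in Mathematics 1609) (Berlin: Springer) 44--118

Kristiansen K U 2020 A new type of relaxation oscillation in a model with rate-and-state friction \emph{Nonlinearity} \textbf{33} 2960 (arXiv:1903.12232)

Li C and Zhang Z 1996 A criterion for determining the monotonicity of the ratio of two Abelian integrals \emph{J. Differ. Equ.} \textbf{124} 407--424

Muldowney J S 1990 Compound matrices and ordinary differential equations \emph{Rocky Mountain J. Math.} \textbf{20} 857--872

Putelat T, Willis J R and Dawes J H P 2008 On the seismic cycle seen as a relaxation oscillation \emph{Phil. Mag.} \textbf{88} 3219--3243

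Rice J R and Ruina A L 1983 Stability of steady frictional slipping \emph{J. Appl. Mech.} \textbf{50} 343--349

Rice J R and Tse S T 1986 Dynamic motion of a single degree of freedom system following a rate and state dependent friction law \emph{J. Geophys. Res.} \textbf{91} 521--530

Ruina A 1983 Slip instability and state variable friction laws \emph{J. Geophys. Res.} \textbf{88} 10359--10370

Smith H L 1995 \emph{Monotone Dynamical Systems} (Providence, RI: American Mathematical Society)
\par\endgroup
\end{document}
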